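\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Polynomial Embeddings of Real Spheres in Codimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies polynomial embeddings of the real sphere $\Sp^n$ in $\R^{n+1}$. Freudenburg showed that, for $n=1$, there is a single equivalence class. We extend his theorem to every field of characteristic different from 2, with a proof that uses no classification of $\C^*$-embeddings. For every $n\ge 3$, we construct uncountably many inequivalent embeddings. For $n=2$, we show that an embedding is standard as soon as its defining polynomial has infinitely many spheres among its fibers. It follows that nonstandard embeddings of $\Sp^n$ with standard complexification exist if and only if $n\ge 3$.
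\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Is every polynomial embedding of the real algebraic sphere $\Sp^n$ in $\R^{n+1}$ equivalent to the standard one? For $n=1$, this was asked by Shpilrain and Yu \cite[Ex.\,3.2]{SY} and by Daigle, and Freudenburg \cite{F} gave a positive answer. He then raised the question for higher $n$, noting that he knew of no inequivalent embeddings. Our main result, {\it Theorem\,\ref{main}}, shows that the answer is negative for every $n\ge 3$, and gives uniqueness theorems for $n=1$ and $n=2$.

The proof in \cite{F} runs through the classification of closed embeddings of $\C^*$ in $\C^2$ given in \cite{CKR, KPR} and in a preprint of Koras and Palka. We give a direct proof which applies, over any field of characteristic different from 2, to any form of the punctured line whose units are constant. Thus the circle behaves better than the line, since the theorem of Abhyankar, Moh and Suzuki \cite{AM, Su} fails in positive characteristic.

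For $n\ge 3$, our examples are explicit, and they come in families with arbitrarily many parameters. They are built from automorphisms of the kind introduced by Nagata \cite{N}. The phenomenon behind them is the one found by Parimala \cite{P}: a definite quadratic space over $\R[x,y]$ need not be extended from $\R$. Nonrectifiable hyperplanes in $\C^N$, $N\ge 4$, were recently constructed in \cite{O}. Our examples do not use these and are of a different nature, since they become standard over $\C$.

For $n=2$, we show that a polynomial with infinitely many fibers isomorphic to $\Sp^2$ is, up to sign and an additive constant, the sum of the squares of three coordinates. This is an analogue of Kaliman's theorem that a polynomial on $\C^3$ with general fiber $\C^2$ is a variable \cite{K}. Our examples show that the statement fails for every $n\ge 3$. We do not know whether one spherical fiber is enough when $n=2$. This is the only case of the uniqueness question left open; see {\it Section\,\ref{remark}}.
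\medskip

\noindent {\bf Notation and Terminology.}
For a ring $R$, we write $R^*$ for its units and $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. Put $Q_n=x_0^2+\cdots +x_n^2$ and $\R[\Sp^n]=\R[x_0,\ldots ,x_n]/(Q_n-1)$. As in \cite{F}, a {\bf polynomial embedding} of $\Sp^n$ in $\R^{n+1}$ is a hypersurface $F=0$ with $\R^{[n+1]}/(F)\cong_{\R}\R[\Sp^n]$. Two such hypersurfaces are {\bf equivalent} if a polynomial automorphism carries one to the other, and those equivalent to $Q_n=1$ are {\bf standard}.

The letter $q$ always denotes the ternary form $q(x)=x_1^2+x_2^2+x_3^2$, and $\Gamma$ is the real projective conic $q=0$. It has no real point. ``Almost all'' means all but finitely many.


\section{Preliminary Results}

\subsection{Quadratic Forms} We need three known facts.

\begin{theorem}\label{forms}\hfill
\begin{itemize}
\item [(a)] {\rm (Harder; see \cite[Ch.\,VII]{L})} A unimodular quadratic form on a free $\R[t]$-module of finite rank has constant coefficients in some basis.
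\item [(b)] {\rm (Raghunathan \cite{Rag})} Principal $SO_3$-bundles on complex affine space are trivial. Thus a ternary form of determinant $1$ over $\C^{[2]}$ is isometric to $q$.
\item [(c)] {\rm (Witt \cite{W})} A nondegenerate form of rank at least $3$ over $\R(t)$ which is indefinite at almost all real values of $t$ is isotropic.
\end{itemize}
\end{theorem}

By (c), a form of rank at least 2 over $\R(t)$ which is positive definite at almost all real values represents 1. So a ternary form with this property and with square determinant is isometric to $q$.

\subsection{Harmonic Expansions}\label{harmonic}

For $i\ge 0$, let $(h_{i\alpha})_{\alpha}$ be a basis of the real harmonic forms of degree $i$ in three variables, orthonormal for integration over the unit sphere. The $h_{i\alpha}$ are a basis of $\R[x_1,x_2,x_3]$ over $\R[q]$. Therefore, if $R$ is an $\R$-algebra and $\kappa\in R$, every nonzero $f\in R[X_1,X_2,X_3]/(q(X)-\kappa)$ has a unique expansion $f=\sum c_{i\alpha}h_{i\alpha}(X)$ with $c_{i\alpha}\in R$. Let $j=j(f)$ be the largest $i$ which occurs, and define:
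\[
I(f)=\sum_{\alpha}c_{j\alpha}^2\in R
\]
Neither $j(f)$ nor $I(f)$ changes when $X$ is replaced by $gX$ with $g\in SO_3(R)$, since the algebraic group $SO_3$ acts orthogonally on the harmonic forms of each degree.

\begin{lemma}\label{isotropic} Let $R=\C$, and let $\ell$ be a polynomial of degree one whose linear part $\ell_1$ defines a tangent line of $\Gamma$. For $j\ge 1$, we have $j(\ell^j)=j$ and $I(\ell^j)=0$.
\end{lemma}

\begin{proof} The coefficient vector of $\ell_1$ is isotropic, so all powers of $\ell_1$ are harmonic. The top component of $\ell^j$ is therefore $\ell_1^j$. Thus $I(\ell^j)$ is the integral of $\ell_1^{2j}$ over the sphere, which vanishes by the mean value property.
\end{proof}

\subsection{Leading Forms}

Let $\R(x)=\R(x_1,x_2,x_3)$. For nonzero $g\in\R(x)$, let $\deg g$ be its degree and $g^*$ its leading form, which is a homogeneous rational function. Let $\nu$ be the $q$-adic valuation of $\R(x)$. The next lemma combines Makar-Limanov's method of passing to a homogeneous derivation \cite{ML} with the Ruled Residue Theorem \cite{Oh}. That theorem states that, for a valuation of a simple transcendental extension $F(\theta)$, the residue field is either algebraic over that of $F$, or simple transcendental over an algebraic extension of it.

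\begin{lemma}\label{leading} Let $A$ be an $\R$-algebra with fraction field $\R(x)$, and let $\partial\ne 0$ be a locally nilpotent derivation of $A$. Suppose that $f\in\ker\partial$, $\deg f>0$ and $f^*\in\R[x,q^{-1}]$. Then $\nu(f^*)\le 0$.
\end{lemma}

\begin{proof} The leading forms of elements of $A$ span a graded algebra $G$ with fraction field $\R(x)$. Write $\partial=\sum a_i\,\partial/\partial x_i$, and let $\partial^*$ be the sum of the terms $a_i^*\,\partial/\partial x_i$ for which $\deg a_i$ is maximal. For nonzero $g\in A$, the element $\partial^*g^*$ is either $0$ or $(\partial g)^*$. So $\partial^*$ is a nonzero homogeneous locally nilpotent derivation of $G$, and $\partial^*f^*=0$.

Let $F$ be the fraction field of its kernel. Choose a homogeneous $r\in G$ with $\partial^*r\ne 0$ and $(\partial^*)^2r=0$. Then $\R(x)=F(r)$, and $r$ is transcendental over $F$. Let $F_0\subset F$ and $L\subset\R(x)$ be the subfields of homogeneous elements of degree $0$. Choose a homogeneous $h\in F$ of least positive degree $d$, and put $e=\deg r$. Every homogeneous element of $F$ is a power of $h$ times an element of $F_0$, and $\R(x)=F_0(h,r)$. Since $\R(x)$ has homogeneous elements of degree one, it follows that:
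\[
\gcd (d,e)=1 \quad {\rm and}\quad L=F_0(\theta)\, ,\quad {\rm where}\ \theta=r^d/h^e
\]

The residue field of $\nu$ on $L$ is $\R(\Gamma)$, which is isomorphic neither to $\R(\tau)$ nor to $\C(\tau)$. Since $F_0$ has transcendence degree one over $\R$, the Ruled Residue Theorem shows that $\nu$ is trivial on $F_0$. If $\nu(\theta)\ne 0$, the residue field would be $F_0$. But $F_0$ is formally real and $\R(\Gamma)$ is not. Therefore, $d\nu(r)=e\nu(h)$, and $\lambda=\nu(h)/d$ is an integer. We have $\nu(f^*)=\lambda\deg f$, while $f^*\in\R[x,q^{-1}]$ implies $2\nu(f^*)\le\deg f$. Hence $\lambda\le 0$.
\end{proof}

\subsection{Families of 2-Spheres}

\begin{lemma}\label{generic} Let $t\in A=\R^{[3]}$ be such that $A/(t-c)\cong\R[\Sp^2]$ for infinitely many $c\in\R$, and let $K=\R(t)$. Then
\[
K\otimes_{\R[t]}A\cong K[x_1,x_2,x_3]/(Q(x)-d)
\]
where $Q$ is a nondegenerate form over $K$ with square determinant, and $d\in\R[t]$ is nonzero and squarefree.
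\end{lemma}

\begin{proof} Let $\bar{\Sp}$ be the closure of $\Sp^2$ in $\PP^3$, with boundary $\Gamma$. Let $V$ be any smooth projective real completion of $\Sp^2$ whose boundary has simple normal crossings over $\C$. Resolve $V\dashrightarrow\bar{\Sp}$ by a minimal sequence of blow-ups of closed points. If the sequence were nonempty, its last exceptional curve, which is $\PP^1_{\R}$ or $\PP^1_{\C}$, would map birationally onto $\Gamma$. This is impossible. So $V$ is obtained from $\bar{\Sp}$ by blowing up points over $\Gamma$, none of which is real. The dual graph of the boundary of $V_{\C}$ is then a tree in which conjugation fixes only the vertex $\Gamma$. Consequently, this vertex is the center of the tree.

The generic fiber of $t$ is smooth and geometrically irreducible. Choose a smooth projective completion of it over $K$ whose boundary has simple normal crossings over $\bar{K}$. For almost all $c\in\R$, this specializes to a completion of the fiber $t=c$ with the same $h^1(\OO)$, and with the same geometric dual graph, genera and self-intersection numbers at infinity. Compare with a spherical fiber. The graph is a tree with a central vertex, and the other components can be contracted to smooth points. They form a Galois-stable set, so the contraction is defined over $K$.

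We obtain a smooth completion with $H^1(\OO)=0$ whose boundary is a smooth curve $C$ of genus $0$ with $C^2=2$. Since its complement is affine, $C$ is ample. The sequence $0\to\OO\to\OO(C)\to\OO_C(C)\to 0$ shows that $|C|$ defines a finite morphism onto a nondegenerate surface in $\PP^3$. Since $C^2=2$, this morphism is birational onto a quadric. The quadric is normal, so the morphism is an isomorphism. Completing squares, we find that the generic fiber has an equation $Q(x)=d$ with $Q$ nondegenerate and $d\in K^*$. Now multiply the equation by $\det Q$ and rescale $x$.
\end{proof}


\section{Main Result}

\begin{theorem}\label{main}\hfill
\begin{itemize}
\item [(a)] Let $k$ be a field with ${\rm char}\,k\ne 2$. Suppose that $P\in k[x,y]$ satisfies $\bar{k}[x,y]/(P)\cong\bar{k}[t,t^{-1}]$ and $(k[x,y]/(P))^*=k^*$. Then there exist $f,g$ with $k[x,y]=k[f,g]$, and $\lambda,a,b\in k^*$ with $a$ not a square, such that:
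\[
P=\lambda(f^2-ag^2-b)
\]
Any two closed embeddings of this curve in $\A^2_k$ differ by an automorphism of $\A^2_k$.
\medskip
\item [(b)] Suppose that $P\in A=\R^{[3]}$ satisfies $A/(P-c)\cong\R[\Sp^2]$ for infinitely many $c\in\R$. Then $P=c_0\pm(f^2+g^2+h^2)$, where $c_0\in\R$ and $A=\R[f,g,h]$.
\medskip
\item [(c)] Let $n\ge 3$. To every finite set $\Sigma\subset\R$ with $1\in\Sigma$ one can associate $P_{\Sigma}\in\R^{[n+1]}$ so that the following hold.
\begin{enumerate}
\item For every $c\in\R$, $\R^{[n+1]}/(P_{\Sigma}-c)\cong\R^{[n+1]}/(Q_n-c)$.
\item An automorphism of $\C^{[n+1]}$ takes $P_{\Sigma}$ to $Q_n$.
\item The embeddings $P_{\Sigma}=1$ of $\Sp^n$ in $\R^{n+1}$ are nonstandard and pairwise inequivalent.
\end{enumerate}
\end{itemize}
\end{theorem}

Freudenburg's theorem is the case of the real circle in (a). The three parts are proved in the three subsections below, which are independent of one another and have their own notation.


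\subsection{The Circle}

Let $P$ be as in part (a), let $d=\deg P$, and let $C$ be the curve $P=0$ over $\bar{k}$.

Some $\sigma\in{\rm Aut}(\bar{k}/k)$ exchanges the two places of $C$ at infinity. Otherwise, the line $\bar{k}t$ is stable under ${\rm Aut}(\bar{k}/k)$, so a nonzero multiple of $t$ is defined over the perfect closure of $k$. A power of it is then a nonconstant unit of $k[x,y]/(P)$.

We work over $\bar{k}$. Starting from $\PP^2$, blow up the common center of the two places for as long as their centers coincide. This gives a completion $S$ of $\A^2$ whose boundary $D$ is a tree of smooth rational curves. Each center is fixed by $\sigma$, so $\sigma$ acts on $S$, preserves each component of $D$, and fixes each node of $D$. Let $E$ be the last exceptional curve, or the line at infinity if $S=\PP^2$. The closure $\bar{C}\subset S$ meets $D$ in two points $p_1,p_2\in E$. They are exchanged by $\sigma$, so they lie on no other component of $D$.

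\begin{lemma}\label{transversal} The curve $\bar{C}$ is smooth and transversal to $E$.
\end{lemma}

\begin{proof} The residue of $dx\wedge dy/P$ along $C$ is regular and nowhere zero, so it equals $\gamma t^m\,dt/t$ with $\gamma\in\bar{k}^*$. It is $\sigma$-invariant, so it has the same order at both places. Thus $m=0$.

Blow up over $p_1$ and $p_2$ until the reduced boundary $\tilde{D}$ and the strict transform $\tilde{C}$ form a simple normal crossing divisor on a surface $\tilde{S}$. Since $\tilde{S}$ is rational and $\tilde{D}$ is connected, $H^1(K_{\tilde{S}}+\tilde{D})\cong H^1(-\tilde{D})^{\vee}=0$. Therefore, $dt/t$ is the residue along $\tilde{C}$ of a form $\eta\in H^0(K_{\tilde{S}}+\tilde{D}+\tilde{C})$. Write $\eta=h\,dx\wedge dy/P$ with $h\in\bar{k}[x,y]$. The pole of $\eta$ along the line at infinity is at most simple, so $\deg h\le d-2$. Also, $h\equiv\gamma^{-1}$ modulo $P$. Hence $h$ is constant.

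In the dual graph of $\tilde{D}+\tilde{C}$, mark the edges at which $\eta$ has nonzero double residue. The two edges at $\tilde{C}$ are marked. By the residue theorem on each component, no vertex has exactly one marked edge. So there is a marked cycle. The graph has only one cycle, and it passes through $E$. Therefore, $\eta$ has a simple pole along $E$, and its divisor on $S$ near $p_i$ is $-E-\bar{C}$.

If $\bar{C}$ had multiplicity $\mu\ge 2$ at $p_i$, then $\eta$ would have a pole of order $\mu$ on the first exceptional curve over $p_i$. If $\bar{C}$ were smooth and tangent to $E$, then $\eta$ would have a double pole on the second. Both are impossible, since $\eta$ has only simple poles on $\tilde{S}$.
\end{proof}

The components of $D$ are a basis of the unimodular lattice ${\rm Pic}(S)$. So there is a divisor $M$ supported on $D$ which has intersection number $1$ with $E$ and $0$ with the other components. Put $\alpha=M^2$, which is also the coefficient of $E$ in $M$. By {\it Lemma\,\ref{transversal}} and adjunction on $\bar{C}\cong\PP^1$, we have:
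\[
{\rm div}(P)=\bar{C}-2M \quad {\rm and}\quad K_S\cdot M=-1-2\alpha
\]
In particular, the line at infinity has coefficient $d/2$ in $M$. The next argument is a geometric version of taking an approximate square root of $P$, in the sense of \cite{AM}.

\begin{lemma}\label{positive} $\alpha\ge 1$.
\end{lemma}

\begin{proof} Suppose that $\alpha\le 0$. Then $P$ is regular near $\bar{C}$. After blowing up points over $D\setminus\bar{C}$, it defines a morphism to $\PP^1$. Its polar divisor has the form $2N$, where $N\ne 0$ is effective, lies in the boundary, and is disjoint from $\bar{C}$. The section $P$ trivializes $\OO_N(2N)$.

The group ${\rm Pic}(N)$ has no 2-torsion. Indeed, $N_{\rm red}$ is a disjoint union of trees of smooth rational curves, so ${\rm Pic}(N_{\rm red})$ is torsion-free. The kernel of ${\rm Pic}(N)\to{\rm Pic}(N_{\rm red})$ is $H^1(1+\mathcal{I})$, where $\mathcal{I}$ is the nilradical of $\OO_N$, and squaring is an automorphism of $1+\mathcal{I}$ because ${\rm char}\,k\ne 2$.

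Thus $\OO_N(N)$ is trivial. Since $H^1(\OO)=0$, there is a nonconstant $f\in H^0(N)$. It is a polynomial of degree at most $d/2$. It has no pole on the complete curve $\bar{C}$, so $P$ divides $f-c$ for some $c\in\bar{k}$. This contradicts $\deg P=d$.
\end{proof}

\begin{proposition}\label{prop1} Part {\rm (a)} of {\it Thm.\,\ref{main}} holds.
\end{proposition}

\begin{proof} By {\it Lemma\,\ref{positive}}, $\bar{C}^2>0$, so $M$ is nef and big. Since $(K_S-M)\cdot M<0$, we have $H^2(M)=0$, and Riemann-Roch gives $h^0(M)\ge 3(\alpha+1)/2\ge 3$. An effective nef and big divisor is numerically connected, and hence has nonnegative arithmetic genus \cite{Ram}. The arithmetic genus of $M$ is $(1-\alpha)/2$. Therefore, $\alpha=1$.

Elements of $H^0(M)$ are polynomials of degree at most $d/2$. So the restriction
\[
H^0(M)\to H^0(\bar{C},p_1+p_2)=\bar{k}+\bar{k}t+\bar{k}t^{-1}
\]
is injective, hence bijective, and the preimage of $1$ is $1$. Let $u,v$ be the preimages of $t,t^{-1}$. Then $uv-1$ is a nonzero multiple of $P$ of degree at most $d$, so $P=\gamma(uv-1)$ with $\gamma\in\bar{k}^*$.

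By this equation, any base point of $|M|$ lies on $\bar{C}$, where there is none. So $(1:u:v)$ is a morphism $S\to\PP^2$ of degree $M^2=1$. It contracts the components of $D-E$. Their number is ${\rm rank}\,{\rm Pic}(S)-1$, so it contracts nothing else. It maps $E$ onto the line at infinity, and $D$ is connected. It therefore restricts to an automorphism of $\A^2$, and $\bar{k}[x,y]=\bar{k}[u,v]$.

The critical scheme of $P$ is a single reduced point over $\bar{k}$, so this point is $k$-rational and $\gamma\in k$. Since $P+\gamma=\gamma uv$ is squarefree over $\bar{k}$, we can rescale $u$ and $v$ to have coefficients in the separable closure $k_s$. The Galois group permutes the lines $k_su$ and $k_sv$. So their sum has a basis $f,g\in k[x,y]$, and $k[x,y]=k[f,g]$. Now $P+\gamma$ is a nondegenerate quadratic form in $f,g$ over $k$, which we may diagonalize. It is anisotropic, since $k[x,y]/(P)$ has only constant units.

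Finally, $1,f,g$ restrict to a basis of the space of functions on the curve with at most simple poles at infinity. This space does not depend on the embedding. So, in such coordinates, any two embeddings differ by an affine transformation.
\end{proof}


\subsection{The 2-Sphere}

Let $t=P$ be as in part (b). Put $B=\C\otimes_{\R}A$ and $K=\R(t)$, and let $A_K$ and $B_K$ be the localizations of $A$ and $B$ at $\R[t]\setminus\{0\}$. For $c\in\C$, let $S_c\subset\C^3$ be the fiber $t=c$.

By {\it Lemma\,\ref{generic}} and Tsen's theorem, $B_K\cong\C(t)[x]/(q(x)-d)$. This has three consequences.
\begin{itemize}
\item $B_K^*=\C(t)^*$. Any factor of $t-c$ in $B$ thus lies in $\C(t)\cap B=\C[t]$, so $t-c$ is prime in $B$ for every $c\in\C$.
\item The polynomial $d$ is not constant. Indeed, $B_K$ is a UFD, whereas the ring $\C(t)[u,v,z]/(uv+z^2-1)$ is not.
\item Outside a finite set $F\subset\C$, the map $t$ is a locally trivial fibration whose fiber is homotopy equivalent to a 2-sphere. The monodromy on $H_2$ around a root of $d$ is $-1$.
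\end{itemize}

\begin{lemma}\label{normalize} After replacing $t$ by $\pm(t-c_0)$ for some $c_0\in\R$, we have:
\[
A_K=K[x_1,x_2,x_3]/(q(x)-t)\subset\R(x)
\]
\end{lemma}

\begin{proof} We use a Mayer-Vietoris argument in the manner of Broughton \cite{Bro}. Take a real line in $\C$ which misses $F$, a point $c$ on it, and the two closed half-planes $H,H'$ which it bounds. Since $\C^3$ is contractible, inclusion induces an isomorphism:
\[
\tilde{H}_*(S_c;\Z)\cong\tilde{H}_*(t^{-1}H;\Z)\oplus\tilde{H}_*(t^{-1}H';\Z)
\]
Suppose that $H$ contains a root of $d$. Then the first summand is killed by 2, so it is zero. Hence $S_{c'}\subset t^{-1}H'$ is a homology isomorphism for every $c'\in H'\setminus F$, and $H'$ contains no root of $d$. It follows that $d$ has exactly one root, and we may assume that $d=t$.

Now take the line to be vertical, with $0\in H$. Conjugation acts on the semialgebraic pair $(t^{-1}H',S_{c'})$ for real $c'\in H'\setminus F$. By Smith theory \cite[Ch.\,III]{Bre}, if such a pair has zero homology modulo 2, then so does its pair of fixed sets. Therefore, the homology modulo 2 of the real locus $S_c(\R)$ is the same for almost all $c>0$.

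For almost all real $c$, the real locus is given by $Q_c(x)=c$, where the specialization $Q_c$ has signature $(3,0)$ or $(1,2)$. In the second case it is a hyperboloid, which is noncompact and has $H_2=0$. Since infinitely many fibers are spheres, $Q_c$ is positive definite for almost all $c>0$. In particular, $t$ is not bounded above on $\R^3$. For such $c$, the function $t-c$ has constant sign outside a large ball, and this sign must be positive. So $\{t\le c\}$ is compact, and $Q_c$ is positive definite for almost all $c<0$ as well. By the remark after {\it Thm.\,\ref{forms}}, $Q$ is isometric to $q$.
\end{proof}

Let $\Omega$ be the standard volume form of $A=\R^{[3]}$. Since $A_K^*=K^*$, we have $\Omega=\rho\, dx_1\wedge dx_2\wedge dx_3$ for some $\rho\in K^*$.

\begin{lemma}\label{topology}\hfill
\begin{itemize}
\item [(a)] The function $\rho$ has no pole in $\C\setminus\{0\}$.
\item [(b)] No fiber $S_c$ admits a dominant morphism to an affine curve having two or more places at infinity.
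\end{itemize}
\end{lemma}

\begin{proof} (a) Let $c\ne 0$, and choose a branch of $\sqrt{t}$ near $c$. The points $x=\sqrt{t}\,\theta$, with $|t-c|=\epsilon$ small and $\theta$ in the real unit sphere, form a 3-cycle in ${\rm Spec}\,B=\C^3$. The closed forms $(t-c)^m\Omega$, $m\ge 0$, have integral zero on it. That is:
\[
\oint_{|t-c|=\epsilon}(t-c)^m\rho(t)\sqrt{t}\,dt=0 \quad (m\ge 0)
\]
So $\rho$ is regular at $c$.

(b) We use rational coefficients. Let $U=\C^3\setminus S_c$, and let $\Delta^*$ be a small punctured disc about $c$. By Mayer-Vietoris, $H_2(t^{-1}\Delta^*)\to H_2(U)$ is surjective. By the Wang sequence, $H_2(t^{-1}\Delta^*)$ is generated by the class of the sphere in a nearby fiber. The monodromy around $0$ shows that this class equals its negative in $U$. So $H_2(U)=0$, and by Alexander duality the Borel-Moore group $H_3^{BM}(S_c)$ vanishes.

Suppose that $\xi:S_c\to Z$ is dominant, where the curve $Z$ has at least two places at infinity. There is a class $\beta\in H^1(Z)$ which is nonzero on a small loop around one of them. A positive multiple of this loop lifts to a curve in the smooth locus of $S_c$ which dominates $Z$. Thus $\xi^*\beta$ is nonzero on the smooth locus. By Poincar\'e duality there, the class $\xi^*\beta\cap[S_c]\in H_3^{BM}(S_c)$ has nonzero restriction to the smooth locus, a contradiction.
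\end{proof}

Define a Poisson bracket on $B$ by $dt\wedge df\wedge dg=2\{f,g\}\Omega$, and extend it to $B_K$. Put $X=\rho x$ and $\kappa=\rho^2t$. A {\bf frame} is a triple $Y=gX$ with $g\in SO_3(\C(t))$. Every frame satisfies:
\[
q(Y)=\kappa\, ,\quad \{Y_1,Y_2\}=Y_3\, ,\quad \{Y_2,Y_3\}=Y_1\, ,\quad \{Y_3,Y_1\}=Y_2
\]
For nonzero $f\in B_K$, define $j(f)$ and $I(f)\in\C(t)$ as in {\it Section\,\ref{harmonic}}, using any frame. For $c\in\C$, let $\OO_c=\C[t]_{(t-c)}$ and $B_c=\OO_c\otimes_{\C[t]}B$. Call $c$ {\bf linear} if $B_c=\OO_c[Y]$ for some frame $Y$. The following lemma is the key step.

\begin{lemma}\label{local} The function $\rho$ is a polynomial. If $f\in B$ and $j(f)\ge 1$, then $I(f)$ is a polynomial which vanishes at every point $c\in\C$ that is not linear.
\end{lemma}

\begin{proof} Fix $c\in\C$. Put $s=t-c$ and $\OO=\OO_c$, and let $v$ be the $s$-adic valuation of $B_K$. Then $B_c=\{v\ge 0\}$ and $v(\{g,h\})\ge v(g)+v(h)$. For a frame $Y$, put $a(Y)=-\min v(Y_i)$. The bracket relations give $-a(Y)\ge -2a(Y)$, so $a(Y)\ge 0$. If $c=0$, take $Y=X$. If $c\ne 0$, take a frame with $a(Y)$ minimal. Write $a=a(Y)$ and $\xi=s^aY$.

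The inclusion $\OO[\xi]\subset B_c$ reduces modulo $s$ to a morphism from $S_c$ to the integral quadric $W={\rm Spec}\,\OO[\xi]/(s)$. The closure $Z$ of its image is irreducible, and $Z\ne\{0\}$.

If $Z=W$, the inclusion is injective modulo $s$ and becomes an equality after inverting $s$, so $B_c=\OO[\xi]$. The bracket of $B_c$ is nonzero modulo $s$, because $S_c$ is reduced, while $\{\xi_i,\xi_k\}\in s^a\OO[\xi]$. So $a=0$ in this case. Conversely, if $a=0$, then some $\{\xi_i,\xi_k\}$ is nonzero on $S_c$. Then $\xi_i$ and $\xi_k$ are algebraically independent on $S_c$, and $Z=W$. In particular, if $a=0$, then $c$ is linear, $\kappa\in\OO$ and $I(f)\in\OO$.

Assume from now on that $a>0$, so that $\dim Z\le 1$.
\medskip

\noindent {\it Case $c=0$.} The valuation of $q(\xi)=s^{2a}\rho^2t$ is odd and nonnegative, so $W$ is the cone $q=0$. The variety $Z$ is stable under conjugation, and the only real point of $W$ is $0$. So $Z$ is a curve. Its points at infinity lie on $\Gamma$, so they occur in conjugate pairs. This contradicts {\it Lemma\,\ref{topology}}(b). Therefore, $a=0$ when $c=0$, and $\kappa=\rho^2t$ is regular at $0$. Together with {\it Lemma\,\ref{topology}}(a), this shows that $\rho$ is a polynomial.
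\medskip

\noindent {\it Case $c\ne 0$.} Since $v(\kappa)\ge 0$, $W$ is again the cone. Suppose that $Z$ lies on a line of $W$. Put $Y_{\pm}=Y_1\pm iY_2$. After a constant rotation, we have $v(Y_-)=-a$ and $v(Y_3)\ge 1-a$. Then $Y_+Y_-=\kappa-Y_3^2$ gives $v(Y_+)\ge 2-a$. The rotation
\[
(Y_+,Y_-,Y_3)\mapsto (s^{-1}Y_+,sY_-,Y_3)
\]
lowers $a$, contrary to minimality. So $Z$ is a curve of degree at least 2.

Let $j=j(f)$. Choose $b\in\Z$ so that
\[
\Phi=s^bf=\sum\phi_{i\alpha}h_{i\alpha}(\xi)
\]
has its coefficients $\phi_{i\alpha}$ in $\OO$, but not all in $s\OO$. Then:
\begin{equation}\label{eqI}
I(f)=s^{2(aj-b)}\sum_{\alpha}\phi_{j\alpha}^2
\end{equation}
The reduction $\bar{\Phi}$ is a nonzero function of degree at most $j$ on $W$. Let $m$ be its order of vanishing along $Z$. By B\'ezout's theorem, $m\deg Z\le 2j$, so $m\le j$.

The derivations $\{Y_i,\cdot\,\}$ preserve $\OO[\xi]$ and act on $W$ as the infinitesimal rotations. These span the tangent plane at every point of $W\setminus\{0\}$. So one of them, $\delta$, is generically transversal to $Z$, and $\delta^m\bar{\Phi}$ does not vanish on $Z$. Therefore:
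\[
0=v(\delta^m\Phi)\ge v(\Phi)-am\ge b-am\ge b-aj
\]
If $b<aj$, then $I(f)\in s\OO$ by (\ref{eqI}). If $b=aj$, then $m=j$ and $\deg Z=2$. In this case $Z$ is a plane section $\ell=0$ of $W$, and the divisor of $\bar{\Phi}$ is $jZ$. So $\bar{\Phi}$ is a constant multiple of $\ell^j$. By {\it Lemma\,\ref{topology}}(b), the conic $Z$ has only one point at infinity, which means that the linear part of $\ell$ defines a tangent line of $\Gamma$. By {\it Lemma\,\ref{isotropic}}, $\sum_{\alpha}\phi_{j\alpha}^2\in s\OO$. So $I(f)\in s\OO$ in this case too.
\end{proof}

\begin{proposition}\label{prop2} Part {\rm (b)} of {\it Thm.\,\ref{main}} holds.
\end{proposition}

\begin{proof} Let $f$ be a variable of $A=\R^{[3]}$. It is killed by a nonzero locally nilpotent derivation of $A$. Put $j=j(f)$, and write $f=\sum c_{i\alpha}h_{i\alpha}(x)$ with $c_{i\alpha}\in K$. Let $k_{i\alpha}$ be the degree of $c_{i\alpha}$ as a rational function of $t=q(x)$. The functions $q^kh_{i\alpha}$, $k\in\Z$, are linearly independent. So the degree of $f$ in $\R(x)$ is $\max(i+2k_{i\alpha})$, and $f^*$ is a linear combination of those $q^{k_{i\alpha}}h_{i\alpha}$ which attain the maximum.

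The $c_{j\alpha}$ are real, and the sum of their squares is $\rho^{2j}I(f)$. Hence $I(f)\ne 0$ and:
\begin{equation}\label{eqdeg}
\deg f\ge j+2j\deg_t\rho+\deg_tI(f)
\end{equation}
If $j\ge 1$, then $\deg f>0$ by (\ref{eqdeg}) and {\it Lemma\,\ref{local}}. If $j=0$, then $f$ is a nonconstant element of $\R[t]$, and again $\deg f>0$. By {\it Lemma\,\ref{leading}}, some term of $f^*$ has $k_{i\alpha}\le 0$. Therefore, $0<\deg f\le j$. Now (\ref{eqdeg}) shows that the polynomials $\rho$ and $I(f)$ are nonzero constants. By {\it Lemma\,\ref{local}}, every $c\in\C$ is linear.

Give $V=Kx_1+Kx_2+Kx_3$ the quadratic form for which the $x_i$ are orthonormal, and let $M=A\cap V$. For each $c$, we have $B_c=\OO_c[Y]$ for a frame $Y$, and we can take $Y=X$ for almost all $c$. Then $\OO_c\otimes_{\R[t]}M$ has the orthonormal basis $Y/\rho$. Consequently, $M$ is a unimodular $\R[t]$-lattice of rank 3 which generates $A$ over $\R[t]$. The form is positive definite, so by {\it Thm.\,\ref{forms}}(a), $M$ has an orthonormal basis $x'$. Since $x'$ differs from $x$ by an element of $O_3(K)$, we have $t=q(x')$. Hence $A=\R[x_1',x_2',x_3']$.
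\end{proof}


\subsection{Spheres of Dimension at Least Three}

Let $n\ge 3$. Put $R=\R[z_1,\ldots ,z_{n-2}]$, $|z|^2=\sum z_i^2$, $s=1+z_1^2$, and:
\[
w={\textstyle\frac{1}{128}}(315z_1+420z_1^3+378z_1^5+180z_1^7+35z_1^9)
\]
Then $w(i)=i$ and $dw/dz_1=\frac{315}{128}s^4$. So $s^5$ divides $1+w^2$, and $r=(1+w^2)/s^4$ lies in $sR$. Thus the isotropic form $q'(x)=x_1^2-w^2x_2^2+x_3^2$ is congruent to $q$ modulo $s^5$. Define:
\[
N=\begin{pmatrix} 0&0&w\\ 0&0&1\\ -w&w^2&0\end{pmatrix}
\quad {\rm and}\quad E(\lambda)=1+\lambda N+{\textstyle\frac{1}{2}}\lambda^2N^2
\]
We have $N^3=0$, and $N$ is skew for $q'$. So $E(\lambda)=\exp(\lambda N)$ is a one-parameter group of isometries of $q'$ of determinant 1.

Given $\Sigma$, let $\phi(\tau)=\prod_{c\in\Sigma}(\tau-c)$. For a triple $\eta$, define:
\[
\ell_{\tau}(\eta)=s^2\eta_2+s\phi(\tau)\eta_3-{\textstyle\frac{1}{2}}\phi(\tau)^2w(\eta_1-w\eta_2)
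\]
This is $s^2$ times the second component of $E(\phi(\tau)/s)\eta$. Therefore:
\begin{equation}\label{eqq}
q_{\tau}(\eta):=q\bigl(E(\phi(\tau)/s)\eta\bigr)=q'(\eta)+r\ell_{\tau}(\eta)^2
\end{equation}
So $q_{\tau}$ is a form of determinant 1 with coefficients in $\R[z_1,\tau]$, and it is positive definite at all real points.

In the ring $R[s^{-1}][x_1,x_2,x_3]$, define:
\[
T=q(x)+|z|^2\, ,\quad T'=q'(x)+|z|^2\, ,\quad y=E(-\phi(T')/s)x\, ,\quad A_{\Sigma}=R[y_1,y_2,y_3]
\]
Since $T'=q'(y)+|z|^2$ and $x=E(\phi(T')/s)y$, we have $A_{\Sigma}[s^{-1}]=R[s^{-1}][x]$. In particular, $A_{\Sigma}=\R[y,z]\cong\R^{[n+1]}$. By (\ref{eqq}), $T\in A_{\Sigma}$. Let $P_{\Sigma}$ be the polynomial which expresses $T$ in the variables $y,z$:
\[
P_{\Sigma}=T'+r\,\ell_{T'}(y)^2\, ,\quad {\rm where}\quad T'=y_1^2-w^2y_2^2+y_3^2+|z|^2
\]

\begin{lemma}\label{presentation} Let $\eta=E(-\phi(T)/s)x$. Then $A_{\Sigma}=R[T,\eta]$, with the single defining relation $q_T(\eta)+|z|^2=T$.
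\end{lemma}

\begin{proof} By (\ref{eqq}), we have:
\[
T-T'=r\ell_{T'}(y)^2=r\ell_T(\eta)^2
\]
Since $r\in sR$, each of the rings $R[y]$ and $R[T,\eta]$ contains $T$, $T'$ and $(T-T')/s$. So each contains $\mu=(\phi(T)-\phi(T'))/s$. As $y=E(\mu)\eta$, the two rings are equal.

The relation holds by (\ref{eqq}). It is a quadric of rank at least 3 in $\eta$, and it is primitive over $R[T]$ because $\det q_T=1$. So it is irreducible, and it generates the ideal of relations for dimension reasons.
\end{proof}

\begin{proposition}\label{prop3} Part {\rm (c)} of {\it Thm.\,\ref{main}} holds.
\end{proposition}

\begin{proof} {\it Property (1).} Let $c\in\R$. By {\it Lemma\,\ref{presentation}}:
\[
A_{\Sigma}/(T-c)=R[\eta]/(q_c(\eta)+|z|^2-c)
\]
By {\it Thm.\,\ref{forms}}(a), $q_c(\eta)=q(\eta')$ for a linear change of variables $\eta'$ over $\R[z_1]$. This proves (1). For $c=1$ no change is needed, since $q_1=q$.
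\medskip

\noindent {\it Property (2).} By {\it Thm.\,\ref{forms}}(b), $q_T(\eta)=q(\eta'')$ for a linear change of variables $\eta''$ over $\C[z_1,T]$. Then $T=q(\eta'')+|z|^2$, and hence $\C\otimes A_{\Sigma}=\C[\eta'',z]$.
\medskip

\noindent {\it Property (3).} Let $V=\R(z)x_1+\R(z)x_2+\R(z)x_3$. For $a\in\R$, let $\Lambda(a)\subset V$ be the $R$-span of the components of $E(-a/s)x$. For a row vector $\alpha$, we have $\alpha x\in\Lambda(a)$ if and only if $\alpha E(a/s)\in R^3$. The third row of $E(a/s)$ is $(-aw/s,aw^2/s,1)$. So $\Lambda(a)=\Lambda(0)$ only for $a=0$.

With $\eta'$ as above, the monomials in $\eta'$ of degree at most one in $\eta_1'$ are a basis of $A_{\Sigma}/(T-c)$ over $R$. They are also a basis of $\R(z)[x]/(T-c)$ over $\R(z)$. In the latter ring, we therefore have:
\begin{equation}\label{eqlattice}
\bigl(A_{\Sigma}/(T-c)\bigr)\cap\bigl(\R(z)\oplus V\bigr)=R\oplus\Lambda(\phi(c))
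\end{equation}

Since $s$ has no real zero, $(x,z)$ identifies the real points of $A_{\Sigma}$ with $\R^{n+1}$. Let $L_{\Sigma}$ be the space of all $f\in A_{\Sigma}$ such that $f^2/(1+T)$ is bounded on real points. We claim that:
\begin{equation}\label{eqgrowth}
L_{\Sigma}=\R+\R z_1+\cdots +\R z_{n-2}
\end{equation}
Clearly the right side is contained in the left. Let $f\in L_{\Sigma}$. The growth condition shows that $f=b+\alpha x$, where $b$ and $\alpha$ depend only on $z$, $b$ has at most linear growth, and $\alpha$ is bounded. By (\ref{eqlattice}), $b\in R$, and $\alpha E(a/s)\in R^3$ for infinitely many $a\in\R$. Thus $\alpha\in R^3$ and $\alpha N\in sR^3$. Being bounded, $\alpha$ is a real constant vector. Evaluating
\[
\alpha N=(-w\alpha_3,\, w^2\alpha_3,\, w\alpha_1+\alpha_2)
\]
at $z_1=i$, where $w=i$, gives $\alpha=0$. This proves (\ref{eqgrowth}).

An equivalence of embeddings takes one defining polynomial to a constant multiple of the other. The polynomials $P_{\Sigma}-1$ and $Q_n-1$ all have range $[-1,\infty)$ on $\R^{n+1}$, so among them this constant is $1$. The space analogous to $L_{\Sigma}$ for $Q_n$ has dimension $n+2$, while $\dim L_{\Sigma}=n-1$. Therefore, the embedding $P_{\Sigma}=1$ is not standard.

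Finally, suppose that $\Sigma$ and $\Sigma'$, with polynomials $\phi$ and $\psi$, give equivalent embeddings. Then there is an isomorphism $\Theta:A_{\Sigma}\to A_{\Sigma'}$ with $\Theta(T)=T$. By (\ref{eqgrowth}), $\Theta(R)=R$. So $\Theta$ extends to an automorphism of $\R(z)[x]$ which preserves $\R(z)$, and:
\[
\Theta(x_1)^2+\Theta(x_2)^2+\Theta(x_3)^2-q(x)\in R
\]
Since $\R(z)$ is formally real, the leading terms in this sum of squares cannot cancel. Hence $\Theta(x)=gx+b$ with $g\in O_3(\R(z))$ and $b\in\R(z)^3$. Comparing linear terms gives $b=0$, so $\Theta(V)=V$. By (\ref{eqlattice}), $\Theta(\Lambda(\phi(c)))=\Lambda(\psi(c))$ for every $c\in\R$. Taking $c=1$ shows that $\Theta(\Lambda(0))=\Lambda(0)$. So $\phi(c)=0$ if and only if $\psi(c)=0$, and $\Sigma=\Sigma'$.
\end{proof}

{\it Propositions \ref{prop1}, \ref{prop2}} and {\it \ref{prop3}} together prove {\it Thm.\,\ref{main}}.


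\section{A Remark on Real Forms of the Standard Embedding}\label{remark}

{\it Theorem\,\ref{main}} settles two versions of the uniqueness question in all dimensions.

\begin{proposition} For $n\ge 1$, the following are equivalent.
\begin{enumerate}
\item $n\le 2$.
\item Every polynomial embedding $F=0$ of $\Sp^n$ in $\R^{n+1}$ such that $F$ has infinitely many fibers isomorphic to $\Sp^n$ is standard.
\item Every polynomial embedding of $\Sp^n$ in $\R^{n+1}$ which is equivalent over $\C$ to $Q_n=1$ is standard.
\end{enumerate}
\end{proposition}

\begin{proof} For $n\ge 3$, both (2) and (3) fail by {\it Thm.\,\ref{main}}(c). For $n=1$, both hold by {\it Thm.\,\ref{main}}(a). For $n=2$, statement (2) follows from {\it Thm.\,\ref{main}}(b).

It remains to prove (3) for $n=2$. Let $F=0$ be an embedding of $\Sp^2$ which is standard over $\C$. For small real $c$, the surface $F=c$ is a real form of the complex quadric $q=1$. Its real locus has a compact component, since the real zero set of $F$ is compact and $dF$ does not vanish on it. Blanc, Bot and Poloni \cite[Thm.\,A]{BBP} show that the real forms of this quadric are the four surfaces $x^2\pm y^2+z^2\pm 1=0$. Among these, only $\Sp^2$ has a compact real component. So (2) applies.
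\end{proof}

A nonstandard embedding of $\Sp^2$ in $\R^3$ would therefore complexify to a nonstandard embedding of the smooth quadric in $\C^3$, and its defining polynomial would have only finitely many spherical fibers.
\medskip

\noindent {\bf Question.} Is one spherical fiber sufficient in {\it Theorem\,\ref{main}}(b)?
\medskip


\end{document}
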